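\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\contr}{\operatorname{contr}}
\newcommand{\Sym}{\operatorname{Sym}}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=4pt}

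\title[Elliptic Calabi--Yau threefolds with torsion]{The maximal Mordell--Weil rank of an elliptic Calabi--Yau threefold with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an elliptic Calabi--Yau threefold with a nonzero torsion
section has Mordell--Weil rank at most ten, and that this bound is attained.
Equality is possible only over the projective plane. The example is a rigid
threefold with Mordell--Weil group $\ZZ^{10}\oplus\ZZ/2\ZZ$ and
$h^{1,1}=18$, whose discriminant consists of the twelve conics of the
Valentiner group. The upper bound requires no assumption on the
singularities of the discriminant. Its proof combines descent through a
two-isogeny with a study of the sections near a line in the discriminant.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We determine the largest Mordell--Weil rank of an elliptic Calabi--Yau
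threefold with a nonzero torsion section. The decisive case is the curve
\begin{equation}\label{eq:E}
 E:\quad y^2=x(x^2+ax+b)
\end{equation}
over the function field of $\PP^2$, where $a$ and $b$ are ternary forms of
degrees $6$ and $12$. Its discriminant is $16b^2b'$, where
\[
 b'=a^2-4b .
\]

Elliptic Calabi--Yau threefolds of rank ten were found by Elkies
\cite{Elkies} and by Grassi and Weigand \cite{GW}. Burek \cite{Burek}
constructed one of rank twelve, with torsion-free Mordell--Weil group.
Grassi, Miranda, Paranjape, Srinivas and Weigand \cite{GMPSW} bounded the
rank by $28$ over $\PP^2$ and by $18$ over a ruled base. For a ruled base
they lowered the bound to $10$ in the presence of torsion. The torsion
groups themselves are studied in \cite{AM,HO}.

The bounds of \cite{GMPSW} come from restricting the fibration to a moving
rational curve. For \eqref{eq:E}, restriction to a general line gives only
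the bound $16$. We show that the true maximum over $\PP^2$ is ten, and that
ten is never reached over a ruled base.

The example comes from the Valentiner action of the alternating group
$\mathfrak A_6$ on $\PP^2$. This action preserves a sextic $a$ and two
systems of six conics. With suitable scalings, the products $b$ and $b'$ of
the conics in the two systems satisfy
\begin{equation}\label{eq:Val}
 a^2=4b+b'.
\end{equation}
We do not write down sections. An Euler characteristic calculation shows
that the threefold must have ten independent ones.

For the upper bound, descent estimates the rank by the number of
irreducible factors of $b$ and $b'$. This gives ten unless the discriminant
contains a line. We show that a section is determined, up to torsion, by its
local cohomology classes at the points of such a line, and we bound these
classes by local descent. A rank of eleven or more would force certain
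components of $b'$ to have even contact with many lines. No such
configuration exists.

Our main results are the following.

\begin{Thm}\label{thm:bound}
Let $X\to B$ be an elliptic Calabi--Yau threefold whose Mordell--Weil group
has a nonzero torsion element.
\begin{enumerate}
\item One has $\rk\MW(X/B)\le10$.
\item If $B$ is not isomorphic to $\PP^2$, then $\rk\MW(X/B)\le9$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm:example}
Let $a,b$ be the forms in \eqref{eq:Val}. Then \eqref{eq:E} is the generic
fiber of a flat elliptic Calabi--Yau threefold $X\to\PP^2$ with a regular
zero section, and
\[
 \MW(X/\PP^2)\simeq\ZZ^{10}\oplus\ZZ/2\ZZ,\qquad
 h^{1,1}(X)=18,\qquad h^{2,1}(X)=0 .
\]
\end{Thm}

In particular, a Mordell--Weil group of rank greater than ten is always
torsion-free, and ten is the least number with this property. We do not
determine the maximal rank in the torsion-free case.

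Section~\ref{sec:pencils} treats ruled bases and torsion of odd order.
Sections~\ref{sec:descent} and~\ref{sec:local} contain the descent and the
local estimates, and Section~\ref{sec:plane} completes the proof of
Theorem~\ref{thm:bound}. The example is constructed in
Section~\ref{sec:example}.

\subsection{Conventions}
We work over $\CC$. An \emph{elliptic Calabi--Yau threefold} is a smooth
projective threefold $X$ with $\omega_X\simeq\OO_X$ and
$H^1(\OO_X)=H^2(\OO_X)=0$, together with a morphism onto a smooth
projective surface $B$ whose generic fiber $E$ is an elliptic curve over
$K=\CC(B)$. We assume neither flatness nor regularity of the zero section.
The group $\MW(X/B)=E(K)$ is finitely generated, and $r$ denotes its rank.
The topological Euler characteristic is written $e$. A conic is always
smooth. For germs $f,g$ at a point of a smooth surface, $(f\cdot g)$ is
their intersection number, and a \emph{branch} is an irreducible germ up to
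units.

\section{Pencils of rational curves}\label{sec:pencils}

Let $X\to B$ be an elliptic Calabi--Yau threefold. By the canonical bundle
formula, the coefficients of its minimal Weierstrass equation are sections
of $\omega_B^{-4}$ and $\omega_B^{-6}$; see \cite{Grassi}. Holomorphic forms
on $B$ pull back to $X$, so $q(B)=p_g(B)=0$.

Suppose that the discriminant has no zeros. Then $B$ is an Enriques surface,
and $E$ is the quadratic twist of a constant curve by the K3 cover of $B$.
A rational map from a K3 surface to an elliptic curve is constant, so $r=0$.
In all other cases $-12K_B$ is effective and nonzero, and $B$ is rational.
We assume this from now on.

As in \cite{GMPSW}, we restrict $E$ to rational curves. Fix a pencil of
rational curves on $B$. Let $Y\to\PP^1$ be the minimal elliptic surface over
the normalization of a very general member, and put $k=\chi(\OO_Y)$.
Restriction embeds $E(K)$ in $\MW(Y)$. The threefold $X$ is birationally
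fibered over $\PP^1$ by these surfaces. Its three-form therefore gives
$p_g(Y)>0$, that is, $k\ge2$.

\begin{Lem}\label{lem:height}
Suppose that $E(K)$ has a point of prime order $\ell$. Then $r\le6k-2$ if
$\ell=2$, and $r\le4k-2$ if $\ell$ is odd.
\end{Lem}
\begin{proof}
The height formula \cite[Theorem~8.6]{Shioda} for the torsion point $T$ reads
\[
 \sum_v\contr_v(T)=2k+2\,T\cdot O\ge2k .
\]
Let $m_v$ be the number of components of the fiber over $v$. For the types
$\mathrm I_2$ and $\mathrm{III}$, a nonzero contribution equals $(m_v-1)/2$
and occurs only if $\ell=2$. For every other type, the table of
contributions gives $\contr_v(T)\le(m_v-1)/3$. Thus $\sum(m_v-1)$ is at
least $4k$ if $\ell=2$, and at least $6k$ if $\ell$ is odd. The assertion
follows from the Shioda--Tate formula and $\rho(Y)\le h^{1,1}(Y)=10k$.
\end{proof}

\begin{Pro}\label{prop:K3}
If $k=2$ and $E(K)$ has nonzero torsion, then $r\le9$.
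\end{Pro}
\begin{proof}
Otherwise $r=10$, and the preceding proof shows that the very general
surface $Y$ of the pencil is a K3 surface of Picard number twenty. There are
only countably many elliptic K3 surfaces with section of this Picard number.
Hence the general members are isomorphic as fibrations with section.

The automorphism group of such a fibration is finite, because it preserves
the nef and big class $O+2F$, where $F$ is a fiber. It follows that $X$ is
birational to $(Y\times C)/G$. Here $G$ is a finite group of automorphisms
of $Y$ preserving the fibration and the zero section, and $C\to\PP^1$ is a
Galois cover with group $G$. The points of $E(K)$ give $G$-invariant
sections of $Y$.

An automorphism of an elliptic curve that fixes a point of infinite order
is trivial. So $G$ acts faithfully on the base of $Y$, and $Y/G$ is
birational to an elliptic surface over $\PP^1$ of rank at least ten. Such a
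surface is neither a product nor rational, so it has $p_g>0$. Therefore the
two-form of $Y$ is $G$-invariant. It descends to $X$, contrary to
$H^2(\OO_X)=0$.
\end{proof}

\section{Descent through a two-isogeny}\label{sec:descent}

In Sections~\ref{sec:descent}--\ref{sec:plane}, $a$ and $b$ are ternary
forms of degrees $6$ and $12$ with $bb'\ne0$. The form $a$ may be zero. We
assume that
\begin{equation}\label{eq:min}
 \text{no point $p\in\PP^2$ satisfies $\mult_pa\ge2$ and $\mult_pb\ge4$.}
\end{equation}
The curve \eqref{eq:E} is two-isogenous to
\[
 E':\quad \eta^2=\xi(\xi^2-2a\xi+b').
\]
The pair $(-2a,b')$ also satisfies \eqref{eq:min}, and the roles of $E$ and
$E'$ are symmetric.

We recall the classical descent \cite[Section~X.4]{Silverman}. Let $L$ be an
extension of $K=\CC(\PP^2)$. There is a homomorphism $E(L)\to L^*/L^{*2}$
that sends $(x,y)$ to $x$ if $x\ne0$, and sends $(0,0)$ to $b$. Let $S_L$ be
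its image, and define $S'_L$ in the same way for $E'$. Then
\begin{equation}\label{eq:index}
 |E(L)/2E(L)|=\tfrac14\,|S_L|\,|S'_L|\,|E(L)[2]| .
\end{equation}
If $a$ is integral and $b$ is a unit for a discrete valuation, then all
elements of $S_L$ have even valuation.

For $L=K$ we write $S,S'$, and we denote their dimensions over $\FF_2$ by
$s,s'$. The elements of $S$ are represented by square-free forms of even
degree dividing $b$, and those of $S'$ by such forms dividing $b'$.
Equation~\eqref{eq:index} becomes
\begin{equation}\label{eq:rank}
 r=s+s'-2 .
\end{equation}
For the field $K_p$ of meromorphic germs at $p\in\PP^2$ we write
$S_p,S'_p,s_p,s'_p$. The elements of $S_p$ are represented by square-free
products of branches of $b$. The \emph{support} of one of these groups is
the set of irreducible curves, or branches, that divide at least one of its
elements. Every branch at $p$ of a curve in $\supp S'$ belongs to
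$\supp S'_p$.

The next lemma is a form of the usual orthogonality of the two descent
images.

\begin{Lem}\label{lem:orth}
Let $d\in S_L$ and $d'\in S'_L$. If $d$ is a unit and $d'$ has odd order for
a discrete valuation of $L$, then the residue of $d$ is a square. In
particular:
\begin{enumerate}
\item If $\Gamma\in\supp S'$ does not divide $d\in S$, then $d$ is the
square of a section of $\OO(\tfrac12\deg d)$ on the normalization of
$\Gamma$.
\item If $\delta\in\supp S'_p$ does not divide $d\in S_p$, then
$(d\cdot\delta)$ is even.
\end{enumerate}
The same assertions hold with $E$ and $E'$ interchanged.
\end{Lem}
\begin{proof}
For points $(x,y)\in E(L)$ and $(\xi,\eta)\in E'(L)$ with nonzero first
coordinates, one has
\begin{align*}
 (2x+a-\xi)^2-\xi(\eta/\xi)^2&=4x\bigl((y/x)^2-\xi\bigr),&
 (\xi-a)^2-\xi(\eta/\xi)^2&=4b,\\
 (2x+a)^2-b'&=4x(y/x)^2,& a^2-b'&=4b .
\end{align*}
Since $d'$ is not a square, these identities show in all cases that $d$ is
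a norm from $L(\sqrt{d'})$. Write $d=u^2-d'w^2$. The two terms have distinct
valuations, so $u$ is a unit and $d$ has the same residue as $u^2$.
\end{proof}

\section{Sections near a line in the discriminant}\label{sec:local}

\subsection{Local classes}
Let $U=\PP^2\setminus\{bb'=0\}$, and let $V$ be the local system on $U$
formed by the first rational cohomology of the fibers. The class of the
divisor $P-O$ defines a homomorphism $\kappa:E(K)\to H^1(U,V)$. For a small
ball $\mathbb B_p$ about $p$, it also defines
\[
 \kappa_p:E(K_p)\longrightarrow H^1(\mathbb B_p\cap U,V).
\]
The image of $\kappa_p$ consists of integral classes, so it is a free
abelian group of finite rank. We denote this rank by $\rho_p$.

That the rank is governed by the singularities of the discriminant is a
known principle; see \cite{HK,CL}. We need a version involving only one
component.

\begin{Pro}\label{prop:detect}
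Let $\Gamma$ be a line or a conic contained in $\{bb'=0\}$. If $P\in E(K)$
satisfies $\kappa_p(P)=0$ for all $p\in\Gamma$, then $P$ is a torsion point.
Consequently $r\le\sum_{p\in\Gamma}\rho_p$.
\end{Pro}
\begin{proof}
Let $j:U\to\PP^2$ be the inclusion. By assumption, the section of $R^1j_*V$
defined by $\kappa(P)$ vanishes on an open neighborhood $N$ of $\Gamma$. The
Leray sequence shows that $\kappa(P)|_{N\cap U}$ comes from a class
$\gamma\in H^1(N,j_*V)$.

The alternating pairing on $V$ extends to $j_*V\otimes j_*V\to\QQ$. By
\eqref{eq:min} the equation is minimal along $\Gamma$, so the monodromy about
$\Gamma$ is nontrivial. The stalks of $j_*V$ on $\Gamma$ thus have dimension
at most one, and the pairing vanishes on them. Hence
$\gamma\cup\gamma\in H^2(N,\QQ)$ has degree zero on $\Gamma$.

Let $C\subset N$ be a very general curve of the same degree, close to
$\Gamma$. It is homologous to $\Gamma$ in $N$, so $\gamma\cup\gamma$ has
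degree zero on $C$. Up to sign, this degree is the height of $P|_C$ on the
elliptic surface over $C$ \cite[Section~1]{CZ}. Thus $P|_C$ is torsion. Since
$C$ is very general, so is $P$.
\end{proof}

\begin{Lem}\label{lem:localrank}
If $bb'$ vanishes at $p$, then $\rho_p\le s_p+s'_p-1$. If $a(p)=b(p)=0$,
then $\rho_p\le s_p+s'_p-2$.
\end{Lem}
\begin{proof}
Write $E(K_p)\simeq\ZZ^{\rho_p}\oplus G_0$, where $G_0=\ker\kappa_p$ contains
all torsion. The two-primary torsion is the sum of $(\QQ_2/\ZZ_2)^h$ and a
finite group, where $h$ is at most the dimension of the space of invariants
of $V$ on $\mathbb B_p\cap U$. The torsion subgroup is pure, so
$|G_0/2G_0|\ge2^{-h}|E(K_p)[2]|$. Now \eqref{eq:index} gives
$\rho_p\le s_p+s'_p-2+h$.

By \eqref{eq:min}, the restriction of \eqref{eq:E} to a general line through
$p$ is minimal at $p$. It has bad reduction, so $h\le1$. If $a(p)=b(p)=0$,
the reduction is additive, so $h=0$.
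\end{proof}

\subsection{Simple lines}
We call a line $\Gamma=\{t=0\}$ \emph{simple} if $t$ divides $b$ exactly
once. For such a line write
\begin{equation}\label{eq:eleven}
 b=tc,\qquad i_p=(t\cdot c)_p,\qquad \sum_{p\in\Gamma}i_p=11 .
\end{equation}
The germ of $c$ at $p$ has at most $i_p$ branches. Since $b\in S_p$, we have
$t\in\supp S_p$ for all $p\in\Gamma$.

\begin{Lem}\label{lem:additive}
If a simple line divides $a$, then $r\le10$.
\end{Lem}
\begin{proof}
Write $a=ta_1$ and $b'=tc'$, where $c'=ta_1^2-4c$. Fix $p\in\Gamma$ and put
$i=i_p$. Then $(t\cdot c')=i$ and $t\in\supp S'_p$. Let $\sigma=s_p-1$ and
$\sigma'=s'_p-1$ be the dimensions of the subgroups of elements prime to $t$.
Lemma~\ref{lem:localrank} gives $\rho_p\le\sigma+\sigma'$. By
Lemma~\ref{lem:orth}, the elements of both subgroups have even intersection
number with $t$. Therefore $\rho_p=0$ if $i\le1$, and
$\sigma,\sigma'\le i-1$ if $i\ge2$.

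Let $i\ge2$. If $a_1(p)\ne0$, then one of $c,c'$ is smooth at $p$. The
corresponding dimension is at most one, and it is zero when $i$ is odd. If
$a_1(p)=0$, then $c$ and $c'$ have multiplicity at most two by
\eqref{eq:min}. Thus $\sigma,\sigma'\le2$. When $i$ is odd, each of $c,c'$ has
a branch meeting $t$ with odd multiplicity, so $\sigma,\sigma'\le1$.

In all cases $\rho_p\le i_p$, with strict inequality when $i_p$ is odd. By
\eqref{eq:eleven} some $i_p$ is odd, and Proposition~\ref{prop:detect} gives
$r\le10$.
\end{proof}

For the remaining simple lines we need one fact about points where $b'$ is
more singular than $b$.

\begin{Lem}\label{lem:transversal}
Suppose that $\mult_pa=1$ and $\mult_pb'\ge3$. For every $d'\in S'_p$, one of
the classes $d'$, $b'd'$ has even order along all smooth branches transversal
to $\{a=0\}$.
\end{Lem}
\begin{proof}
We may assume that $d'=\xi$ for a point $(\xi,\eta)\in E'(K_p)$ with
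$\xi\ne0$. Let $\delta$ be a smooth transversal branch, and use $(a,\delta)$
as local coordinates. For real $\lambda\ge1$ let $v_\lambda$ be the monomial
valuation with $v_\lambda(a)=1$ and $v_\lambda(\delta)=\lambda$. Then
$v_\lambda(b')\ge3$, and $v_1=\mult_p$ does not depend on $\delta$.

Suppose that $1<v_\lambda(\xi)<v_\lambda(b')-1$. Then $-2a\xi^2$ is the
unique term of least valuation in $\xi^3-2a\xi^2+b'\xi$, so
$2v_\lambda(\eta/\xi)=1$. For irrational $\lambda$ this is impossible in
$\ZZ+\ZZ\lambda$. By continuity in $\lambda$, exactly one of the inequalities
\[
 v_\lambda(\xi)\le1,\qquad v_\lambda(\xi)\ge v_\lambda(b')-1
\]
holds, and it is the same one for all $\lambda\ge1$. It is determined by
$v_1$, so it is also the same for all $\delta$.

Adding $(0,0)$ replaces $\xi$ by $b'/\xi$ and interchanges the two
inequalities. We may therefore assume the first. Letting $\lambda\to\infty$
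gives $\ord_\delta\xi\le0$. If this order is negative, then
$2\ord_\delta\eta=3\ord_\delta\xi$. So it is even in either case.
\end{proof}

\begin{Lem}\label{lem:multiplicative}
Let $\Gamma$ be a simple line not dividing $a$, and let $p\in\Gamma$. Then
$\rho_p\le i_p$. If equality holds, then every branch in $\supp S'_p$ meets
$\Gamma$ with even multiplicity.
\end{Lem}
\begin{proof}
Put $i=i_p$, and call the last assertion the \emph{parity condition}. Since
$t$ does not divide $b'$, Lemma~\ref{lem:orth} has two consequences. Every
element of $S'_p$ has even intersection number with $t$. If $t\in S_p$, then
the parity condition holds. Note also that $s_p\le i+1$. In case of equality,
$c$ consists of $i$ smooth branches transversal to $\Gamma$, and every branch
of $b$ lies in $S_p$.

If $a(p)\ne0$, then $S'_p$ is trivial and $\rho_p\le s_p-1\le i$. Assume now
that $a(p)=0$, so that
\[
 \rho_p\le s_p+s'_p-2 .
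\]
If $s'_p\le1$, then $\rho_p\le i$, and equality forces $s_p=i+1$, hence
$t\in S_p$. We may thus assume $s'_p\ge2$. Then $b'$ is singular at $p$, and
so is $b$. There are three cases.

\emph{Case 1: $\mult_pb'=2$.} The germ $b'$ has two smooth branches, both in
$S'_p$. They meet $\Gamma$ with even multiplicity, so they are tangent to
$\Gamma$ and the parity condition holds. A smooth branch transversal to
$\Gamma$ meets each of them with multiplicity one, so it is not in $S_p$.
Hence $s_p\le i$ and $\rho_p\le i$.

\emph{Case 2: $\mult_pb'\ge3$ and $\mult_pb=2$.} The equation $a^2=4tc+b'$
shows that $a$ and $c$ are smooth and tangent to $\Gamma$. Choose
$f\in\{t,c\}$ for which $\epsilon=(a\cdot f)$ is smallest. Writing $t$ and
$c$ as graphs over $\{a=0\}$ gives $\epsilon\le i$. Moreover
$(b'\cdot f)=2\epsilon$.

Let $n_1$ be the number of branches of $b'$ that meet $f$ with multiplicity
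one, and let $n_2$ be the number of other branches. Then
$n_1+2n_2\le2\epsilon$. If $n_1=0$, then $s'_p\le n_2\le\epsilon$. If $n_1>0$,
Lemma~\ref{lem:transversal} gives $s'_p\le n_2+1\le\epsilon$. Since $s_p\le2$,
we obtain $\rho_p\le i$. Equality forces $s_p=2$, hence $t\in S_p$.

\emph{Case 3: $\mult_pb'\ge3$ and $\mult_pb\ge3$.} Here $\mult_pa\ge2$. By
\eqref{eq:min}, the germs $b$ and $b'$ have multiplicity three and the same
tangent cone. Thus $s_p,s'_p\le3$ and $i\ge2$.

If $s_p=3$, then $b$ has three smooth branches, all in $S_p$. In particular
$t\in S_p$. The support of $S'_p$ has at least two branches, so it contains a
smooth one. Each branch of $b$ is equal or tangent to that branch. Hence
$i\ge4\ge\rho_p$.

If $s_p\le2$ and $s'_p=3$, then $b'$ has three smooth branches, each meeting
$\Gamma$ with even multiplicity. The tangent cone is $t^3$, so
$i\ge3\ge\rho_p$.

Finally, let $s_p\le2$ and $s'_p=2$. Then $\rho_p\le2\le i$, and equality
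requires $s_p=i=2$. In that situation the tangent cone of $c$ is prime to
$t$. So $b'$ has a smooth branch $\delta$ tangent to $\Gamma$ and dividing
$b'$ exactly once. Since $b'\in S'_p$, this branch is in $\supp S'_p$. The
group $S_p$ has a nontrivial element $d$ dividing $c$, and
$\mult_pd=(d\cdot\delta)$ is even. Hence $d=c$ and $t=b/c\in S_p$.
\end{proof}

\section{The upper bound over the plane}\label{sec:plane}

The next two lemmas limit the number of lines that can become squares on a
plane curve. They are related to the function field form of B\"uchi's
problem, as treated in \cite{Vojta}.

Let $\Gamma$ be an irreducible plane curve of even degree $d\ge4$, with
normalization $\widetilde\Gamma$. We say that distinct lines $l_1,\ldots,l_n$
are \emph{squares on $\Gamma$} if $l_i=\sigma_i^2$ on $\widetilde\Gamma$, where
the $\sigma_i$ are sections of a single square root of $\OO(1)$.

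\begin{Lem}\label{lem:squares}
Suppose that $n$ lines are squares on $\Gamma$, and let $W$ be the span of
the $\sigma_i$. If $n\ge5$, then $\dim W\ge4$ and $d\ge6$. If $n\ge7$, then
$\dim W\ge5$ and $d\ge8$.
\end{Lem}
\begin{proof}
No two of the $\sigma_i$ are proportional. If $\sigma_1,\sigma_2,\sigma_3$
were dependent, then $l_1,l_2,l_3$ would span the same three-dimensional
space as $\sigma_1^2,\sigma_1\sigma_2,\sigma_2^2$, and $\Gamma$ would be a
conic. So no three of the points $[\sigma_i]$ are collinear.

The system $W$ maps $\widetilde\Gamma$ onto an irreducible nondegenerate curve
of degree at most $d/2$. In particular $d/2\ge\dim W-1$. If the tensors
$\sigma_i\otimes\sigma_i\in\Sym^2W$ are independent, the linear relations
among the $l_i$ give at least $n-3$ independent quadrics containing this
curve.

Five points of a plane, no three collinear, impose independent conditions on
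quadrics. An irreducible nondegenerate plane curve lies on at most one
quadric. Hence no five of the points $[\sigma_i]$ are coplanar, which proves
the first assertion.

Suppose that seven of the points span $\PP^3$. Projection from any one of them
gives six distinct points of a plane, no four collinear. These contain at most
four collinear triples, so one of their ten partitions into two triples has no
collinear part. The corresponding pair of planes contains six of the seven
points and misses the last. Thus the seven points impose independent
conditions on quadrics, and we obtain four independent quadrics through an
irreducible nondegenerate space curve. Such a curve lies on at most three.
\end{proof}

\begin{Lem}\label{lem:tangents}
If twelve tangent lines of a conic $Q$ are squares on $\Gamma$, then $d>10$.
\end{Lem}
\begin{proof}
Suppose that $d\le10$. The lines are not concurrent, so the map defined by
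$W$ is birational. By Lemma~\ref{lem:squares} its image has degree at most
five and spans a projective space of dimension at least four. Castelnuovo's
bound gives $g(\widetilde\Gamma)\le1$.

Identify $\PP^2$ with $\Sym^2\PP^1$ so that $Q$ is the diagonal. On the double
cover $\PP^1\times\PP^1$, with coordinates $z,w$, the tangent lines become
$(z-z_i)(w-z_i)=0$. Let $C$ be the normalization of the induced double cover
of $\widetilde\Gamma$; it may be disconnected. At most $2d$ points of $C$ lie
over the diagonal. In particular $e(C)\ge-2d$.

The map $z:C\to\PP^1$ is finite of degree $d$, so its total ramification is
$2d-e(C)\le4d$. On the other hand, $(z-z_i)(w-z_i)$ has even order everywhere
on $C$. So $z$ is ramified at every point above $z_1,\ldots,z_{12}$ that does
not lie over the diagonal. The total ramification is therefore at least
$(12d-2d)/2=5d$, a contradiction.
\end{proof}

\begin{Thm}\label{thm:plane}
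Under assumption \eqref{eq:min}, the curve \eqref{eq:E} has rank at most ten
over $\CC(\PP^2)$.
\end{Thm}
\begin{proof}
Suppose that $r\ge11$. By \eqref{eq:rank} we have $s+s'\ge13$, and by symmetry
we may assume $s\ge7$. Let $m$ be the number of distinct irreducible factors
of $b$, and let $n$ be the number of simple lines. Since $m\ge s\ge7$, the
form $b$ has a linear factor. Elements of $S$ have even degree, so
$s\le m-1$. Counting degrees gives $n+2(m-n)\le12$. Hence
\begin{equation}\label{eq:n}
 n\ge2m-12\ge2s-10\ge4 .
\end{equation}

By Lemma~\ref{lem:additive}, no simple line divides $a$. On each simple line,
Proposition~\ref{prop:detect} and Lemma~\ref{lem:multiplicative} give
\[
 11\le r\le\sum_p\rho_p\le\sum_pi_p=11 .
\]
So $\rho_p=i_p$ at every point. It follows that every branch of every curve in
$\supp S'$ meets every simple line with even multiplicity. In particular,
these curves have even degree, and the conics among them are tangent to all
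simple lines.

Suppose first that $\supp S'$ contains two conics. They have at most four
common tangents, so \eqref{eq:n} gives $n=4$, $m=8$ and $s=7$. Thus $S$
contains all square-free divisors of $b$ of even degree. Also $s'\ge6$, so $b'$
is a product of six distinct conics, all in $\supp S'$. Let $f$ be an
irreducible factor of $b$ other than the four simple lines. It has degree at
most two. If $f$ is linear, its product with a simple line is in $S$, and
Lemma~\ref{lem:orth} makes $f$ a fifth common tangent. Therefore $f$ is a
conic and $f\in S$.

By Lemma~\ref{lem:orth}, at least five conics of $b'$ have the form $f+l^2$,
up to a scalar, with $l$ a nonzero linear form. This relation is preserved
by passing to dual conics. The five dual conics pass through four distinct
points. They belong to one pencil and are pairwise transversal at its base
points. The dual of $f$ has even contact with all five, so it misses the base
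points. The pencil thus defines a map of degree four from the dual of $f$ to
$\PP^1$, with five fibers in which all multiplicities are even. Its total
ramification is at least ten, whereas the Riemann--Hurwitz formula gives six.

So $\supp S'$ contains at most one conic, and hence at most three curves. Then
$s'\le3$ and $s\ge10$. Since $s\le11$, we also have $s'\ge2$. By
Lemma~\ref{lem:orth} and the parity established above, simple lines whose
pairwise products lie in $S$ are squares on each curve of degree at least four
in $\supp S'$.

If $s'=3$, then $\supp S'$ contains a quartic. By \eqref{eq:n} there are at
least ten simple lines, and $S$ has index at most two among the square-free
divisors of $b$ of even degree. So five simple lines have their pairwise
products in $S$. This contradicts Lemma~\ref{lem:squares}.

If $s'=2$, then $s=11$. The form $b$ is a product of twelve simple lines, and
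all their pairwise products lie in $S$. By Lemma~\ref{lem:squares}, each curve
in $\supp S'$ is a conic or has degree at least eight. There are at least two
such curves, so one is a conic and another has degree eight or ten. The twelve
lines are tangent to the conic, which contradicts Lemma~\ref{lem:tangents}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Section~\ref{sec:pencils} we may assume that $B$ is rational. If
$B\not\simeq\PP^2$, it has a ruling with general fiber $C$, and
$k=-K_B\cdot C=2$. Proposition~\ref{prop:K3} gives $r\le9$.

Let $B=\PP^2$. A general pencil of lines has $k=3$. If there is a point of odd
prime order, Lemma~\ref{lem:height} gives $r\le10$. Otherwise there is a point
of order two. Its $x$-coordinate is a root of the monic Weierstrass cubic,
hence a form of degree six, and a translation brings the equation to the form
\eqref{eq:E}. If \eqref{eq:min} holds, we apply Theorem~\ref{thm:plane}. If it
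fails at $p$, the equation is not minimal at $p$ on the lines through $p$.
That pencil has $k=2$, and Proposition~\ref{prop:K3} applies.
\end{proof}

\section{The Valentiner threefold}\label{sec:example}

\subsection{Two systems of six conics}
Let $G\subset\mathrm{SL}_3(\CC)$ be the Valentiner group, the perfect triple
cover of $\mathfrak A_6$. We use the following classical facts; see
\cite{Wiman} and \cite[Section~2]{Crass}.
\begin{enumerate}
\item The ring of invariants of $G$ is generated by forms of degrees $6$,
$12$, $30$ and $45$.
\item The twelve subgroups of $\mathfrak A_6$ isomorphic to $\mathfrak A_5$
preserve twelve conics, which form two $G$-orbits of six.
\item Two conics of one system meet in four points. For each system these
points form a single orbit of size $60$.
\item Two conics of different systems meet in two points. These points form
an orbit of size $72$.
\end{enumerate}

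Let $a$ be the invariant sextic. The product of the conics of either system is
invariant, because $G$ is perfect. The two products are not proportional, so
they form a basis of the invariants of degree twelve. Neither is proportional
to $a^2$. We can therefore scale them to forms $b,b'$ satisfying
\eqref{eq:Val}.

By (iv), the curves $a=0$ and $b=0$ meet in $72=6\cdot12$ points, so they meet
transversally. In particular \eqref{eq:min} holds. By (iii), each of $b,b'$
has sixty ordinary nodes and no other singularities. None of these nodes lies
on $a=0$.

\subsection{A crepant resolution}
Let $\mathcal W\to\PP^2$ be the Weierstrass model of \eqref{eq:E}. Its
fundamental line bundle is $\OO(3)$, so $\omega_{\mathcal W}$ is trivial. The
first direct image of $\OO_{\mathcal W}$ is $\OO(-3)$, and the Leray sequence
gives $H^1(\OO_{\mathcal W})=H^2(\OO_{\mathcal W})=0$.

\begin{Lem}\label{lem:resolution}
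There is a projective crepant birational morphism
$\mathcal W_1\to\mathcal W$ such that the only singularities of $\mathcal W_1$
are sixty ordinary double points, one over each node of $b'$. Every analytic
small resolution $X_0$ of $\mathcal W_1$ has one-dimensional fibers over
$\PP^2$, and $e(X_0)=36$.
\end{Lem}
\begin{proof}
Where $a\ne0$, the singular fibers are nodal. Near the node, $\mathcal W$ has
the analytic equation $uv=b^2$ over $b=0$, and $uv=b'$ over $b'=0$. At a point
with $a=b=0$, the functions $a,b$ are coordinates on the base. With
$w=x^2+ax+b$, the equation there is $y^2=xw$ in the coordinates $(x,y,w,a)$.

The singular locus thus consists of the sixty double points and of six smooth
curves of transversal type $\mathrm A_1$ over the conics of $b$. We blow up
these curves one after another. Each step is crepant, because the center has
codimension three in the ambient space and multiplicity two on the
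hypersurface. Two of the curves meet only at points with equation
$uv=t_1^2t_2^2$. Blowing up $(u,v,t_1)$ leaves the singularity $u_1v_1=t_2^2$
along the second curve, and the next blow-up resolves it. This defines
$\mathcal W_1$.

Each of the twelve conics contains twenty nodes of its own system and twelve
points of $a=0$. Removing them leaves Euler characteristic $-30$. The singular
fibers of $X_0$ are as follows.
\[
\begin{array}{lccc}
\toprule
\text{stratum}&e(\text{stratum})&\text{fiber}&e(\text{fiber})\\
\midrule
\text{nodes of }b&60&\mathrm I_4&4\\
\text{nodes of }b'&60&\mathrm I_2&2\\
a=b=0&72&\mathrm{III}&3\\
\text{rest of }b=0&-180&\mathrm I_2&2\\
\text{rest of }b'=0&-180&\mathrm I_1&1\\
\bottomrule
\end{array}
\]
Hence $e(X_0)=240+120+216-360-180=36$.
\end{proof}

\subsection{The Mordell--Weil group and the Hodge numbers}

\begin{Pro}\label{prop:MW}
One has $E(K)\simeq\ZZ^{10}\oplus\ZZ/2\ZZ$, $b_2(X_0)=18$ and $b_3(X_0)=2$.
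\end{Pro}
\begin{proof}
The manifold $X_0$ is Moishezon, so its cohomology has a Hodge decomposition
\cite[Section~9]{Ueno}. Its canonical bundle is trivial, hence $b_3\ge2$. The
singularities of $\mathcal W$ are rational, so
$H^1(\OO_{X_0})=H^2(\OO_{X_0})=0$. Thus $b_1=0$, and $b_2$ is the rank of the
divisor class group. Over $\QQ$ this group is generated by the pullback of a
line, the zero section, the six exceptional divisors and $r$ further sections.
Therefore
\[
 36=2+2b_2-b_3\le2b_2\le2(8+r),
\]
which gives $r\ge10$. Each of $b,b'$ has six factors, so \eqref{eq:rank} gives
$r\le10$. All these inequalities are therefore equalities.

Over a general line, the elliptic surface has $\chi(\OO)=3$, and its reducible
fibers are twelve fibers of type $\mathrm I_2$. For a nonzero torsion section
$T$, the height formula gives $\sum\contr_v(T)\ge6$. So $T$ meets the
nonidentity component of all twelve. The difference of two such sections meets
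only identity components, and is therefore zero. Hence $(0,0)$ is the only
nonzero torsion point.
\end{proof}

As in \cite{Burek}, the sections supply the divisors needed to make the small
resolution projective.

\begin{Pro}\label{prop:projective}
The threefold $\mathcal W_1$ has a projective small resolution.
\end{Pro}
\begin{proof}
Let $P\in E(K)$ have infinite order, and let $\Gamma$ be a conic of $b'$. By
Proposition~\ref{prop:detect}, there is a point $p\in\Gamma$ with
$\kappa_p(P)\ne0$. Lemma~\ref{lem:localrank} gives $\rho_p=0$ at all smooth
points of $b'$, so $p$ is a node of $b'$.

The inverse image of $\mathbb B_p$ in $X_0$ retracts onto the fiber over $p$,
which has two components. The divisor $P-O$ has total degree zero on this
fiber. If it had degree zero on the exceptional component, its cohomology
class over $\mathbb B_p$ would vanish, and so would $\kappa_p(P)$. Thus $P-O$
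has a nonzero class in the analytic local class group $\ZZ$ of the double point
over $p$.

The group $G$ acts on $\mathcal W$ and permutes the sixty double points
transitively. A general integer combination $D$ of the translates of $P-O$
therefore has a nonzero class at each of them. At every double point, choose
the small resolution for which $D$ has positive degree on the exceptional
curve. Then $D$ is relatively ample over the projective variety $\mathcal W_1$,
so the resolution is projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $X$ be the resolution given by Proposition~\ref{prop:projective}. It is a
projective crepant resolution of $\mathcal W$, so it is a Calabi--Yau
threefold. Its fibers over $\PP^2$ have dimension one by
Lemma~\ref{lem:resolution}. Since both spaces are smooth, the fibration is
flat. The zero section avoids the singular locus of $\mathcal W$ and so remains
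regular. Proposition~\ref{prop:MW} gives the Mordell--Weil group, as well as
$h^{1,1}=b_2=18$ and $h^{2,1}=b_3/2-1=0$.
\end{proof}

\begin{Rem}
The numbers agree with the gravitational anomaly equation $H-V=273$ for
F-theory over $\PP^2$. The gauge algebra
$\mathfrak{su}(2)^6\oplus\mathfrak u(1)^{10}$ has dimension $V=28$. The nodes
of $b$ give sixty bifundamental hypermultiplets, those of $b'$ give sixty
charged singlets, and there is one neutral hypermultiplet. Thus
$H=240+60+1=301$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AM}
P.~S. Aspinwall and D.~R. Morrison, \emph{Non-simply-connected gauge groups
and rational points on elliptic curves}, J. High Energy Phys. \textbf{07}
(1998), 012.

\bibitem{Burek}
D.~Burek, \emph{An elliptic Calabi--Yau threefold of Mordell--Weil rank
twelve}, arXiv:2610.01276.

\bibitem{CL}
J.~I. Cogolludo-Agust\'{\i}n and A.~Libgober, \emph{Mordell--Weil groups of
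elliptic threefolds and the Alexander module of plane curves}, J. Reine
Angew. Math. \textbf{697} (2014), 15--55.

\bibitem{CZ}
D.~A. Cox and S.~Zucker, \emph{Intersection numbers of sections of elliptic
surfaces}, Invent. Math. \textbf{53} (1979), 1--44.

\bibitem{Crass}
S.~Crass, \emph{Solving the sextic by iteration: a study in complex geometry
and dynamics}, Experiment. Math. \textbf{8} (1999), 209--240.

\bibitem{Elkies}
N.~D. Elkies, \emph{K3 surfaces and elliptic fibrations in number theory},
lecture at the Banff workshop Geometry and Physics of F-theory, January 2018.

\bibitem{Grassi}
A.~Grassi, \emph{On minimal models of elliptic threefolds}, Math. Ann.
\textbf{290} (1991), 287--301.

\bibitem{GMPSW}
A.~Grassi, R.~Miranda, K.~Paranjape, V.~Srinivas and T.~Weigand,
\emph{Bounds on the Mordell--Weil rank of elliptic fibrations},
arXiv:2603.24666.

\bibitem{GW}
A.~Grassi and T.~Weigand, \emph{Elliptic threefolds with high Mordell--Weil
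rank}, arXiv:2105.02863.

\bibitem{HO}
N.~Hajouji and P.-K. Oehlmann, \emph{Modular curves and Mordell--Weil torsion
in F-theory}, arXiv:1910.04095.

\bibitem{HK}
K.~Hulek and R.~Kloosterman, \emph{Calculating the Mordell--Weil rank of
elliptic threefolds and the cohomology of singular hypersurfaces}, Ann. Inst.
Fourier \textbf{61} (2011), 1133--1179.

\bibitem{Shioda}
T.~Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St.
Paul. \textbf{39} (1990), 211--240.

\bibitem{Silverman}
J.~H. Silverman, \emph{The arithmetic of elliptic curves}, second ed.,
Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem{Ueno}
K.~Ueno, \emph{Classification theory of algebraic varieties and compact
complex spaces}, Lecture Notes in Mathematics 439, Springer, 1975.

\bibitem{Vojta}
P.~Vojta, \emph{Diagonal quadratic forms and Hilbert's tenth problem},
Contemp. Math. \textbf{270} (2000), 261--274.

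\bibitem{Wiman}
A.~Wiman, \emph{Ueber eine einfache Gruppe von 360 ebenen Collineationen},
Math. Ann. \textbf{47} (1896), 531--556.

\end{thebibliography}

\end{document}
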